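\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\MovC}{\overline{Mov}}
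\DeclareMathOperator{\EffC}{\overline{Eff}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GW}{GW}

\numberwithin{equation}{section}

\title[The numerical dimension of Calabi-Yau 3-folds]{On the numerical dimension of Calabi-Yau 3-folds of arbitrary Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the numerical dimension $\kappa_\sigma$ on the boundary of the movable cone of a smooth Calabi-Yau threefold of any Picard number, without assuming the Cone conjecture. For an arbitrary boundary divisor, we express it through the critical exponent of a series indexed by flops. For a divisor expanded by a birational automorphism $f$ with dynamical degrees $\lambda_1,\lambda_2$, we prove that either a power of $f$ is biregular on a minimal model and $\kappa_\sigma$ is an integer, or $\kappa_\sigma=3\log\lambda_2/\log(\lambda_1\lambda_2)$ and this number lies strictly between $1$ and $2$.
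\end{abstract}

\maketitle

\section{Introduction}

The numerical dimension of a pseudoeffective divisor $D$ measures how quickly the multiples of $D$ acquire sections after a fixed ample twist. For a nef divisor it is an integer which can be read off from intersection numbers. Lesieutre \cite{L21} discovered that in general it need not be an integer, and we use his real-valued form of Nakayama's definition.

\begin{definition}[{\cite[V.2.5]{Nak04}, \cite{L21}}]
We write $\kappa_\sigma(X,D)$ for the supremum of all $k\in\RR$ such that
$$
\limsup_{m\to\infty}\frac{h^0(X,\lfloor mD\rfloor+A)}{m^k}>0
$$
for some ample divisor $A$.
\end{definition}

Lesieutre's example lives on a Calabi-Yau threefold. Hoff and Stenger \cite{HS21} showed that $\kappa_\sigma=\frac32$ on both boundary rays of the movable cone of every Calabi-Yau threefold $X$ with $\rho(X)=2$ and infinite $\Bir(X)$. Jiang and Wang \cite{JW22} obtained the value $\frac n2$ in dimension $n$, again for $\rho(X)=2$. In higher Picard number, computations have been carried out on families whose movable cone is explicitly known, by Y\'a\~nez \cite{Y21} and by Filip, Lesieutre and Tosatti \cite{FLT23}. The latter found boundary divisors for which the growth oscillates between two different powers of $m$.

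We treat all Calabi-Yau threefolds. For $f\in\Bir(X)$, the dynamical degrees $\lambda_1(f)$ and $\lambda_2(f)$ are the spectral radii of $f^*$ and $(f^{-1})^*$ on $N^1(X)_\RR$. Let $A$ be ample, and let $D\not\equiv0$ be a divisor in $\MovC(X)$ which is not big; big divisors have $\kappa_\sigma=3$. Put $\nu(D)=2$ if $\lim_{t\downarrow0}\vol(D+tA)/t>0$, and $\nu(D)=1$ otherwise. For nef $D$ this is the classical numerical dimension. Finally, put
\begin{equation}\label{zeta}
\zeta_D(s)=\sum_{C\cdot D<0<C\cdot A}w_C\,|C\cdot D|^{s}\,(C\cdot A)^{3-s}.
\end{equation}
Here $C$ runs through the primitive classes of flopping rays on the minimal models of $X$, and $w_C$ is a positive integer attached to the flop (see Theorem~\ref{flop}). We write $a\asymp b$ if $a/b$ stays between two positive constants.

\begin{maintheorem}
Let $X$ be a smooth Calabi-Yau threefold, let $D\not\equiv0$ be an $\RR$-divisor on the boundary of $\MovC(X)$ which is not big, and let $A$ be sufficiently ample.
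\begin{enumerate}[\upshape(1)]
\item We have $\kappa_\sigma(X,D)=\inf\{s\ge\nu(D)\mid\zeta_D(s)<\infty\}$.
\item Suppose that $f^*D\equiv\tau D$ for some $f\in\Bir(X)$ and $\tau>1$. Then
$$
h^0(X,\lfloor mD\rfloor+A)\asymp m^{\kappa_\sigma(X,D)},
$$
and exactly one of the following holds.
\begin{enumerate}[\upshape(a)]
\item There is a minimal model of $X$ on which $D$ is nef and a positive power of $f$ is biregular, and $\kappa_\sigma(X,D)=\nu(D)\in\{1,2\}$.
\item The divisor $D$ is nef on no minimal model, no positive power of $f$ is biregular on a minimal model, $\tau=\lambda_1(f)$, and
$$
1<\kappa_\sigma(X,D)=\frac{3\log\lambda_2(f)}{\log\lambda_1(f)+\log\lambda_2(f)}<2.
$$
\end{enumerate}
\end{enumerate}
\end{maintheorem}

The theorem of Hoff and Stenger is the case $\rho(X)=2$ of part (2), see Corollary~\ref{small}. Every $f$ with $\lambda_1(f)>1$ has an eigendivisor as in (2). Thus a power of such an $f$ is biregular on a minimal model if and only if the numerical dimension of this eigendivisor is an integer.

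The expression in (b) is due to Lesieutre \cite{L21}. He obtained it for the growth of the volume, under the hypothesis that leading eigendivisors $D_+$ and $D_-$ of $f$ and $f^{-1}$ have an ample sum. Bigness of $D_++D_-$ suffices for his argument. It is automatic when $\rho(X)=2$, but it can fail in general. The main work in this paper is to show that it can fail only when a power of $f$ is biregular on a minimal model.

The proof runs as follows. By results of Wilson \cite{Wil97} and Li and Ruan \cite{LR01}, the flopping walls form a hyperplane arrangement in the movable cone, and both the volume and the second Chern class are governed by sums over its walls. This takes the place of a fundamental domain and yields (1). For the local arrangement of a flopping contraction see \cite{NW21}; the behavior of the volume and of $c_2$ across walls is also used in \cite{Xu26}. For (2), we first prove that if an expanded eigendivisor is nef on a model, then the orbit of $c_2$ is finite, which makes a power of $f$ biregular there (Theorem~\ref{regular}). If no power of $f$ is biregular on a model, we find a wall separating $D_+$ from $D_-$, and one such wall forces $D_++D_-$ to be big (Theorem~\ref{nonregular}). Eigendivisors on threefolds were studied with the Hodge index theorem in \cite{L18}, and Kuznetsova \cite{Kuz22} related their nefness to regularization.

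The method is specific to dimension three. In Section~\ref{examples} we illustrate both alternatives of part (2).

\section{Preliminaries and notation}

\begin{assumption}
Throughout, $X$ is a smooth complex projective threefold with trivial canonical bundle and $H^1(X,\cO_X)=0$, and $A$ is an ample divisor on $X$.
\end{assumption}

Put $V=N^1(X)_\RR$ and $\rho=\dim V$, and fix a norm on $V$. We write $\EffC(X)$ for the pseudoeffective cone, $\MovC(X)$ for the closed movable cone and $\Mov(X)$ for the interior of the latter. Curve classes are regarded as linear forms on $V$. For $t\in\RR$ we put $t_-=\max\{-t,0\}$.

\subsection*{Minimal models and walls}

A minimal model $Y$ always comes with a birational map $X\dashrightarrow Y$. This map is an isomorphism in codimension one. It identifies $N^1(Y)_\RR$ with $V$, and it preserves sections, volumes and the three cones above. Intersection numbers depend on the model: we write $(x\cdot y\cdot z)_Y$, and omit the subscript when $Y=X$.

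\begin{theorem}[{\cite[Lem.~1.5, Thms.~1.9, 2.3, 2.6]{Kaw97}, \cite{Kol89}}]\label{chambers}
The minimal models of $X$ are smooth Calabi-Yau threefolds, and their ample cones are pairwise disjoint. Every big class in $\MovC(X)$ is nef on some minimal model. Inside the big cone, the nef cones are locally rational polyhedral and form a locally finite family. Crossing a facet of a nef cone within $\Mov(X)$ corresponds to flopping the dual extremal ray.
\end{theorem}

For $0\neq\beta\in H_2(Y,\ZZ)/\text{torsion}$, let $\GW_\beta(Y)$ be the genus zero Gromov--Witten invariant. It vanishes unless $\beta$ is effective on $Y$.

\begin{theorem}[{\cite[Prop.~2.1 and its proof]{Wil97}, \cite{LR01}}]\label{flop}
Let $Y\dashrightarrow Y^+$ be the flop of an extremal ray with primitive generator $C$. There are integers $k_j\ge0$ for $j\geq1$, almost all but not all zero, such that $\GW_{jC}(Y)=\sum_{e\mid j}e^{-3}k_{j/e}$. With $n_C=\sum jk_j$ and $w_C=\sum j^3k_j$, we have
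$$
(x^3)_{Y^+}=(x^3)_Y-w_C(C\cdot x)^3,\qquad c_2(Y^+)\cdot x=c_2(Y)\cdot x+2n_C\,C\cdot x
$$
for all $x\in V$. Moreover, $\GW_{-jC}(Y^+)=\GW_{jC}(Y)$, and $\GW_\beta(Y^+)=\GW_\beta(Y)$ for $\beta\notin\ZZ C$.
\end{theorem}

A \emph{wall} is a hyperplane $C^\perp\subset V$, where $C$ is the primitive generator of a flopping ray on some minimal model. We refer to it by either of the classes $\pm C$. A wall \emph{separates} two classes if $C$ is positive on one and negative on the other. It separates two models if it separates their ample classes.

\begin{proposition}\label{walls}
Let $Y$ and $Y'$ be minimal models of $X$.
\begin{enumerate}[\upshape(a)]
\item No wall meets $\Amp(Y)$, and $n_C$, $w_C$ depend only on the wall.
\item Only finitely many walls separate $Y$ and $Y'$, and at least one does if $Y\neq Y'$. Summing over these walls, with $C$ positive on $\Amp(Y)$, we have
\begin{align*}
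(x\cdot y\cdot z)_{Y'}&=(x\cdot y\cdot z)_Y-\sum w_C(C\cdot x)(C\cdot y)(C\cdot z),\\
c_2(Y')&=c_2(Y)+2\sum n_CC.
\end{align*}
\item A compact subset of $\Mov(X)$ meets only finitely many walls. The connected components of the complement of the walls in $\Mov(X)$ are the ample cones of the minimal models.
\item A class $x\in\MovC(X)$ is nef on $Y$ if and only if $C\cdot x\ge0$ for all walls $C$ positive on $\Amp(Y)$. If only finitely many walls separate $x$ from $A$, then $x$ is nef on some minimal model.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{chambers}, a general segment from $\Amp(Y)$ to $\Amp(Y')$ defines a finite sequence of flops. By Theorem~\ref{flop}, the numbers $\GW_\beta+\GW_{-\beta}$ are therefore the same on all models. For a wall $C$, they determine the $k_j$, and one of them is non-zero for a multiple $\beta$ of $C$. So a non-zero multiple of $C$ is effective on $Y$. This proves (a).

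By (a), a wall can meet the segment only at a point where a facet is crossed, and it must then be the span of that facet. Hence the separating walls correspond bijectively to the flops in the sequence, and (b) follows from Theorem~\ref{flop}.

The union of the ample cones is dense in $\Mov(X)$. So a compact subset lies in the convex hull of finitely many classes of this union, and a wall meeting the subset separates two of them. By (b) there are finitely many such walls. The components of the complement are thus open and convex. Each meets exactly one ample cone by (b), is contained in it by density, and equals it by (a). This proves (c).

For the first claim of (d), apply (c) to $x+H$ and let $H\in\Amp(Y)$ tend to $0$. Under the hypothesis of the second claim, the classes $x+tA$ with $0<t\ll1$ lie in a single ample cone by (c).
\end{proof}

\begin{lemma}\label{hodge}
If $x$ is ample on some minimal model, then the quadratic form $v\mapsto(x\cdot v^2)_Y$ has signature $(1,\rho-1)$ for every minimal model $Y$.
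\end{lemma}

\begin{proof}
Let $x$ be ample on $Y'$. Proposition~\ref{walls}(b) gives $(x\cdot v^2)_Y\le(x\cdot v^2)_{Y'}$. By the Hodge index theorem on $Y'$, our form is negative definite on a hyperplane. It is positive on $\Amp(Y)$.
\end{proof}

\subsection*{The volume function}

We will use the estimate
\begin{equation}\label{lipschitz}
|\vol(x)-\vol(y)|\le c\,\max\{\|x\|,\|y\|\}^2\,\|x-y\|\qquad(x,y\in V)
\end{equation}
of \cite[Thm.~2.2.44]{Laz04}, and the fact that adding a pseudoeffective class does not decrease the volume. In particular, for pseudoeffective $D$, the order of growth of $\vol(mD+B)$ is the same for all big classes $B$.

\begin{lemma}\label{volume}
Let $x\in\MovC(X)$ and let $Y$ be a minimal model. Summing over all walls, with $C$ positive on $\Amp(Y)$, we have
$$
\vol(x)=(x^3)_Y+\sum w_C(C\cdot x)_-^3,\qquad c_2(Y)\cdot x\ge2\sum n_C(C\cdot x)_-.
$$
In particular $c_2(Y)\cdot x\ge0$, and if $c_2(Y)\cdot x=0$, then $x$ is nef on $Y$.
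\end{lemma}

\begin{proof}
If $x$ is nef on $Y'$, then $\vol(x)=(x^3)_{Y'}$, and $c_2(Y')\cdot x\ge0$ by \cite[Thm.~6.6]{Miy87}. Both formulas then follow from Proposition~\ref{walls}(b). In general, apply this to $x+tH$ with $H\in\Amp(Y)$, and use monotone convergence as $t\downarrow0$. The last claim follows from Proposition~\ref{walls}(d).
\end{proof}

\begin{lemma}\label{separate}
If a wall separates $x,y\in\MovC(X)$, then $x+y$ is big.
\end{lemma}

\begin{proof}
By Lemma~\ref{volume}, the function $\varphi(t)=\vol((1-t)x+ty)$ on $[0,1]$ is a polynomial of degree at most $3$ plus a convergent sum of terms $w_C(a+bt)_-^3$. The fourth derivative of each term is a non-negative measure, so its fourth differences are non-negative. Let the given wall meet the segment at $t_0\in(0,1)$. The central fourth difference of its term at $t_0$, with small step $h$, is $4w_C|b|^3h^3>0$. Hence $\varphi$ is not identically zero. Some point of the segment is therefore big, and so is $x+y$.
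\end{proof}

\begin{proposition}\label{growth}
Let $0\ne D\in\MovC(X)$ be a class which is not big. For the walls with $C\cdot D<0<C\cdot A$, put $d_C=-C\cdot D$ and $a_C=C\cdot A$. Then $\zeta_D(2)<\infty$, and for real $m\ge1$ we have
$$
\vol(mD+A)\asymp m^{\nu(D)}+\sum w_C\min\{m\,d_Ca_C^2,\ m^2d_C^2a_C\}.
$$
\end{proposition}

\begin{proof}
Lemma~\ref{volume} gives $0=\vol(D)=D^3+\sum w_Cd_C^3$, and hence
$$
0\le\frac{\vol(D+tA)}{t}=3D^2\cdot A+O(t)-\sum w_C\,\frac{d_C^3-(ta_C-d_C)_-^3}{t}.
$$
By convexity, the last quotient increases to $3d_C^2a_C$ as $t\downarrow0$. So $\zeta_D(2)$ is finite, and $\vol(D+tA)/t$ tends to $3\omega$, where $\omega=D^2\cdot A-\zeta_D(2)\ge0$. Substituting for $D^3$ and $D^2\cdot A$ in Lemma~\ref{volume}, we obtain
$$
\vol(mD+A)=3\omega m^2+3m\,D\cdot A^2+A^3+\sum w_C\,p(md_C,a_C),
$$
where $p(u,a)=(a-u)_-^3-u^3+3u^2a$. This equals $3ua^2-a^3$ for $u\ge a$, and $3u^2a-u^3$ for $u\le a$. It therefore lies between $2$ and $3$ times $\min\{ua^2,u^2a\}$. Since $D\cdot A^2>0$, the claim follows.
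\end{proof}

\section{Eigendivisors of birational automorphisms}

In this section we fix $f\in\Bir(X)$ and write $g=f^*$, $\lambda=\lambda_1(f)$ and $\mu=\lambda_2(f)$. The map $g$ preserves the lattice $N^1(X)$, the volume and the cones $\MovC(X)$ and $\EffC(X)$. It permutes the ample cones, the walls and the prime divisors. It acts on linear forms by $\ell\mapsto\ell\circ g$. On every rational invariant subspace of $V$ or $V^*$, its determinant is $\pm1$; in particular $\lambda>1$ if and only if $\mu>1$. The map $f$ is biregular on $Y$ if and only if $g$ preserves $\Amp(Y)$.

We use the Perron--Frobenius theorem in the form of \cite{Bir67}: if a linear map sends a non-zero closed convex cone containing no line into itself, then the cone contains an eigenvector whose eigenvalue is the spectral radius on the span of the cone.

\begin{lemma}\label{primes}
\begin{enumerate}[\upshape(a)]
\item Every infinite set of prime divisors supports a non-zero effective integral divisor whose class is movable.
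\item Let $\ell\in V^*$ be non-negative on $\MovC(X)$, with $\ell\circ g=\theta\ell$ and $0<\theta\ne1$. Then $\ell$ is non-negative on $\EffC(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear relation between $\rho+1$ prime divisors gives two non-zero, numerically equivalent effective divisors without common components. As $H^1(X,\cO_X)=0$, suitable multiples are linearly equivalent. This proves (a). In (b), the prime divisors $E$ with $\ell(E)<0$ form a $g$-invariant set, which is finite by (a). Such an $E$ would satisfy $g^nE=E$ for some $n>0$, and then $\theta^n=1$. So the set is empty.
\end{proof}

\subsection*{Nef eigendivisors}

\begin{lemma}\label{big}
Let $D\neq0$ be nef on $X$. Put $Q(x,y)=D\cdot x\cdot y$, and let $Z\subset V$ be the kernel of $Q$.
\begin{enumerate}[\upshape(a)]
\item The form $Q$ has signature $(1,r)$ on $V/Z$ for some $r\ge0$, and $Z\cap\MovC(X)\subseteq\RR_{\ge0}D$.
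\item If $Q(x,x)>0$ and $Q(x,A)>0$, then $x+sD$ is big for $s\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $Q$ is a limit of forms of signature $(1,\rho-1)$, and $Q(A,A)>0$. If $S\in Z\cap\MovC(X)$, then $A\cdot S^2\ge0$, $A\cdot D^2\ge0$ and $A\cdot D\cdot S=0$. So $S$ is proportional to $D$ by the Hodge index theorem. This proves (a).

Let $0\ne S\in\MovC(X)$. The numbers $Q(S,S)$, $Q(A,S)$ and $Q(D,S)$ are non-negative. By (a), either $Q(x,S)$ and $Q(A,S)$ are both positive, or $S$ lies in $Z$ and is a positive multiple of $D$. In both cases, the functions
\begin{align*}
(x+sD)^2\cdot S&=s^2Q(D,S)+2sQ(x,S)+x^2\cdot S,\\
(x+sD)\cdot A\cdot S&=sQ(A,S)+x\cdot A\cdot S
\end{align*}
are non-decreasing for $s\ge0$ and positive for large $s$. The set of such $S$ of norm one is compact. So we can choose $s$ and $\epsilon>0$ such that $y=x+sD-\epsilon A$ satisfies
$$
y^2\cdot S>0\quad\text{and}\quad y\cdot A\cdot S>0\qquad\text{for all }0\ne S\in\MovC(X).
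$$

It remains to see that $y$ is pseudoeffective. By \cite[Thm.~2.2]{BDPP13}, it suffices to show that $\pi^*y\cdot B_1\cdot B_2\ge0$ for every birational morphism $\pi\colon\widetilde X\to X$ from a smooth projective threefold and all very ample $B_1,B_2$ on $\widetilde X$. We take $B_1$ smooth and apply the inequalities above to the movable class $S=\pi_*B_1$. On the surface $B_1$, the class $\pi^*y$ then has positive square and positive product with the nef class $\pi^*A$. So it is big on $B_1$, and $\pi^*y\cdot B_1\cdot B_2>0$.
\end{proof}

\begin{theorem}\label{regular}
Let $D\ne0$ satisfy $gD=\tau D$ with $\tau>1$. If $D$ is nef on a minimal model, then a positive power of $f$ is biregular on that model.
\end{theorem}

\begin{proof}
We may assume that the model is $X$, and we keep the notation of Lemma~\ref{big}. Call a minimal model a \emph{$D$-model} if $D$ is nef on it. A wall separating two $D$-models contains $D$. By Proposition~\ref{walls}(b), the form $Q$ and the number $c_2\cdot D$ are thus the same on all $D$-models.

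For $k\in\ZZ$, let $X_k$ be the model with ample cone $g^{-k}\Amp(X)$. It is a $D$-model, its cubic form is $x\mapsto(g^kx)^3$, and its second Chern class is $\ell_k=c_2(X)\circ g^k$. Comparing $X_1$ with $X$, we get
\begin{equation}\label{conformal}
\tau\,Q(gx,gy)=Q(x,y),\qquad c_2(X)\cdot D=0.
\end{equation}
So $Z$ is $g$-invariant. By Lemma~\ref{volume}, every $\ell_k$ is non-negative on the closure $\cM$ of $\MovC(X)+\RR D$.

The ray of $D$ is irrational, because $\tau\ne\pm1$. By Lemmas~\ref{primes}(a) and~\ref{big}(a), only finitely many prime divisors have their class in $Z$. We call a divisor \emph{vertical} if it is supported on these. After replacing $f$ by a power, we may assume that $g$ fixes every vertical divisor, and that no root of unity other than $1$ is an eigenvalue of $g$.

\smallskip
\emph{Step 1. For every $z\in Z$ there are $s\ge0$, an effective vertical $\RR$-divisor $N$ and a $D$-model $Y$ such that $P=A+z+sD-N$ is nef on $Y$ and $(P^2\cdot E)_Y=0$ for every component $E$ of $N$.}

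By Lemma~\ref{big}(b), the class $B=A+z+s_0D$ is big for some $s_0\ge0$. Choose a klt pair $(X,\Delta)$ with $\Delta\equiv\epsilon B$ and $\epsilon>0$. We run a $(K_X+\Delta)$-MMP in which we contract only $D$-trivial rays, for as long as there are any. At each step $D$ descends and stays nef. The steps are birational since $B$ is big, and the process stops by termination of klt flips in dimension three \cite{Sho96}. Let $X'$ be the result, and let $B',D'$ be the images of $B,D$. As the boundary is big, $X'$ has only finitely many $B'$-negative extremal rays \cite[Cor.~3.8.2]{BCHM10}, and $D'$ is positive on each. Hence $B'+s_1D'$ is nef for some $s_1\ge0$.

All steps are crepant, so $X'$ has canonical singularities and trivial canonical class. A $\QQ$-factorial terminalization $\pi\colon Y\to X'$ \cite[Cor.~1.4.3]{BCHM10} is a minimal model of $X$. On $Y$ we have $D=\pi^*D'$ and, by the negativity lemma, $B=\pi^*B'+N$ with $N$ effective and $\pi$-exceptional. Put $s=s_0+s_1$. Then $P=\pi^*(B'+s_1D')$ is nef and big, and $(P^2\cdot E)_Y=0$ for every $\pi$-exceptional $E$.

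It remains to show that $N$ is vertical. Computing on $Y$, we find $Q(P,P)>0$ and $Q(P,N)=Q(D,N)=0$. Lemma~\ref{big}(a) then gives
$$
0\ge Q(N,N)=Q(A+z+sD-P,N)=Q(A,N).
$$
For a prime divisor $E$ on $X$, the curve class $D\cdot E$ is pseudoeffective. So $Q(A,E)\ge0$, with equality only if $E\in Z$. Hence $N$ is vertical.

\smallskip
\emph{Step 2. For every $z\in Z$ there is a vertical $\RR$-divisor $N$ with $z-N\in\cM$.}

Apply Step 1 to $tz$ for $t=1,2,\dots$. We obtain divisors $N_t$ with $A+tz-N_t\in\cM$. If $N_t/t$ has a bounded subsequence, we divide by $t$ and pass to a limit.

Suppose instead that $\|N_t\|/t\to\infty$. Along a subsequence, the divisors $N_t/\|N_t\|$ converge coefficientwise to an effective vertical divisor $E\ne0$, and $-E\in\cM$. Since $gE=E$, the class $E$ is not proportional to $D$. As $A\cdot D\cdot E=0$ and $A\cdot D^2\ge0$, the Hodge index theorem gives $A\cdot E^2<0$.

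We claim that
\begin{equation}\label{convex}
(E\cdot v^2)_{Y'}\ge0\qquad\text{for all $v\in Z$ and all $D$-models $Y'$.}
\end{equation}
Indeed, let $x$ be ample on some minimal model. Then $(x\cdot D^2)_{Y'}\ge0$ and $(x\cdot D\cdot v)_{Y'}=Q(x,v)=0$, so Lemma~\ref{hodge} gives $(x\cdot v^2)_{Y'}\le0$. Since $(D\cdot v^2)_{Y'}=0$, this inequality extends to all $x\in\cM$. Taking $x=-E$ proves \eqref{convex}.

Fix a large $t$ in the subsequence, let $s,P,Y$ be the corresponding data from Step 1, and put $v=tz-N_t\in Z$. Then the support of $E$ lies in that of $N_t$, and
$$
A\cdot v\cdot E=\|N_t\|\,\bigl(-A\cdot E^2+o(1)\bigr)>0.
$$
The segment $y_u=A+sD+uv$, $0\le u\le1$, joins an ample class on $X$ to $P$. For $u<1$ it can meet only the finitely many walls separating $X$ and $Y$, and these contain $D$. So, apart from finitely many values of $u$, the class $y_u$ is ample on a model $Y_u$, which is a $D$-model by Proposition~\ref{walls}(d). Summing over these walls, with $C\cdot A>0$, we define a continuously differentiable function
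$$
\psi(u)=y_u^2\cdot E-\sum w_C\,(C\cdot y_u)_-^2\,(C\cdot E).
$$
By Proposition~\ref{walls}(b), $\psi(u)$ is the product $y_u^2\cdot E$ computed on any model on which $y_u$ is nef. Hence $\psi''(u)=2(E\cdot v^2)_{Y_u}\ge0$ outside a finite set, and $\psi$ is convex. But
$$
\psi(0)=A^2\cdot E>0,\qquad\psi'(0)=2A\cdot v\cdot E>0,\qquad\psi(1)=(P^2\cdot E)_Y=0.
$$
This contradiction completes Step 2.

\smallskip
\emph{Step 3. The orbit of $c_2(X)$.}

For $z$ and $N$ as in Step 2, we have $\ell_k(z)\ge\ell_k(N)=\ell_0(N)$ for all $k\in\ZZ$. Applying this to $\pm z$, we see that the restrictions $\ell_k|_Z$ are bounded.

Let $R\subseteq V^*$ be the rational subspace spanned by the $\ell_k$, and let $R_0=R\cap Z^\perp$. The quotient $R/R_0$ is spanned by a bounded orbit, so all powers of $g$ are uniformly bounded on it. Its eigenvalues therefore have modulus $1$, and $|\det(g|_{R_0})|=1$.

By \eqref{conformal}, $\sqrt\tau\,g$ is an isometry of $Z^\perp=(V/Z)^*$ for the dual form $Q^*$, which has signature $(1,r)$. Let $L$ be the kernel of $Q^*|_{R_0}$, so that $\dim L\le1$, and put $j=\dim R_0/L$. The determinant of $g$ on $R_0/L$ has modulus $\tau^{-j/2}$.

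Suppose that $j>0$. Then $L$ is a line whose eigenvalue has modulus $\tau^{j/2}$. Thus $Q^*$ is negative definite on $R_0/L$, and all eigenvalues there have modulus $\tau^{-1/2}$. This is the smallest modulus of an eigenvalue on $R$. The elements of $R$ which are non-negative on $\MovC(X)$ form a cone spanning $R$. By the Perron--Frobenius theorem for $g^{-1}$, this cone contains some $\ell\ne0$ with $\ell\circ g=\tau^{-1/2}\ell$. It lies in $R_0\setminus L$, so $Q^*(\ell,\ell)<0$. Hence there is a class $x$ with $Q(x,x)>0$, $Q(x,A)>0$ and $\ell(x)<0$. Since $\ell(D)=0$, Lemma~\ref{big}(b) shows that $\ell$ is negative on a big class. This contradicts Lemma~\ref{primes}(b).

So $j=0$. Then $\dim R_0\le1$, and all eigenvalues on $R$ have modulus $1$. By Kronecker's theorem they are roots of unity, hence equal to $1$. It follows that $g$ is the identity on $R_0$, and also on $R/R_0$, where its powers are bounded. Therefore $\ell_k=\ell_0+k(\ell_1-\ell_0)$. As $\ell_k(A)\ge0$ for all $k\in\ZZ$, we get $\ell_1(A)=\ell_0(A)$. By Proposition~\ref{walls}(b), no wall separates $X$ and $X_1$. Thus $g$ preserves $\Amp(X)$.
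\end{proof}

\subsection*{A separating wall}

\begin{theorem}\label{nonregular}
Suppose that $\lambda>1$ and that no positive power of $f$ is biregular on a minimal model.
\begin{enumerate}[\upshape(a)]
\item There are non-zero classes $D_\pm\in\MovC(X)$ with $gD_+=\lambda D_+$ and $gD_-=\mu^{-1}D_-$ such that $D_++D_-$ is big. Moreover, $\lambda<\mu^2$ and $\mu<\lambda^2$.
\item If $0\neq D\in\MovC(X)$ satisfies $gD=\tau D$ with $\tau>1$, then $D+D_-$ is big and $\tau=\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (a) is symmetric in $f$ and $f^{-1}$, so in proving it we may assume $\mu\ge\lambda$. Let $\cK_\pm$ be the closed convex cone generated by the classes $g^{\pm k}A$ with $k\ge0$. Since $A$ is an interior point of the invariant cone $\EffC(X)$, we have $\|g^kA\|\asymp\|g^k\|$ for $k\in\ZZ$. So the Perron--Frobenius theorem provides eigenvectors $D_\pm\in\cK_\pm$ with the required eigenvalues. They lie in $g^{\pm n}\cK_\pm$ for all $n\ge0$. They are not big, because $g$ preserves the volume.

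For a wall $C$, put $u_C(k)=C\cdot g^kA$. This is non-zero by Proposition~\ref{walls}(a). If $u_C$ changes sign between $k$ and $k+1$, then $C\circ g^k$ is one of the finitely many walls separating $A$ and $gA$.

By Theorem~\ref{regular}, $D_+$ is nef on no minimal model. So infinitely many walls separate $A$ from $D_+$. For each of them $u_C$ changes sign, as $D_+\in\cK_+$, so they belong to finitely many $g$-orbits. Consequently there is a wall $C$ with $C\cdot D_+>0$ such that $u_C(k)<0$ for infinitely many $k\in\ZZ$. The walls $C\circ g^k$ are pairwise distinct, as their values on $D_+$ show. Hence $u_C$ changes sign only finitely often. It is positive for $k\gg0$, because $D_+\in g^n\cK_+$ for all $n\geq0$. So it is negative for $k\ll0$, and
$$
C\cdot D_-\le0<C\cdot D_+.
$$

We show that the first inequality is strict. Put $C_k=-C\circ g^{-k}$, and let $W\subseteq V^*$ be the rational subspace spanned by the $C_k$. Let $\beta$ be the spectral radius of $g^{-1}$ on $W$. Since $C\cdot D_+\ne0$, the number $\lambda$ is an eigenvalue of $g$ on $W$. The determinant is $\pm1$, so $\beta>1$. As the orbit of $C$ spans $W$, we have $\|C_k\|\ge c\beta^k$ for some $c>0$ and all $k\ge0$. Therefore the limit points of $C_k/\|C_k\|$ for $k\to+\infty$ lie in the sum $W'\subseteq W$ of the generalized eigenspaces with eigenvalues of modulus $\beta^{-1}$.

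For $k\gg0$ we have $C_k\cdot A>0$, and a segment from $A$ to a point of $\Mov(X)$ meets only finitely many walls. So the limit points are non-negative on $\MovC(X)$, and hence positive on $A$. This gives
\begin{equation}\label{degree}
C_k\cdot A\ge c'\beta^k\qquad\text{for some $c'>0$ and all $k\gg0$.}
\end{equation}
It also shows that the cone of elements of $W'$ which are non-negative on $\MovC(X)$ is non-zero. By the Perron--Frobenius theorem, it contains some $\ell\ne0$ with $\ell\circ g=\beta^{-1}\ell$. By Lemma~\ref{primes}(b), $\ell$ is positive on big classes.

Suppose that $\ell(D_-)=0$. For $k\gg0$, put $m=\mu^k\|g^k\|$ and
$$
x=g^k(mD_-+A)=\|g^k\|D_-+g^kA.
$$
Then $\ell(x-\beta^{-k}A)=0$, so $x-\beta^{-k}A$ has volume zero. Proposition~\ref{growth} and \eqref{lipschitz} give constants $c_1,c_2>0$ such that
$$
c_1\,\mu^k\|g^k\|\le\vol(mD_-+A)=\vol(x)\le c_2\,\|g^k\|^2\beta^{-k}.
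$$
Taking $k$-th roots and letting $k\to\infty$, we get $\mu\beta\le\lambda$. This contradicts $\mu\ge\lambda$ and $\beta>1$.

Hence $\ell(D_-)\ne0$. It follows that $\beta=\mu$ and, since $\ell\in W$, that $C\cdot D_-\ne0$. So $C$ separates $D_+$ from $D_-$, and $D_++D_-$ is big by Lemma~\ref{separate}. For $k\gg0$, the wall $C_k$ occurs in the convergent series $\zeta_{D_+}(2)$. By \eqref{degree}, its term is at least a fixed positive multiple of $(\mu/\lambda^2)^k$. Thus $\mu<\lambda^2$. As also $\lambda\le\mu<\mu^2$, this proves (a).

For (b), the Perron--Frobenius theorem gives non-zero linear forms $\gamma_\pm$, non-negative on $\EffC(X)$, with $\gamma_+\circ g=\lambda\gamma_+$ and $\gamma_-\circ g=\mu^{-1}\gamma_-$. The form $\gamma_-$ vanishes on $D+D_+$, so this class is not big. Suppose that $D+D_-$ is not big either. By (a), the class $B=D+D_++D_-$ is big, hence nef on a minimal model $Y$. Let $C'$ be a wall positive on $\Amp(Y)$. If $C'\cdot D<0$, then Lemma~\ref{separate} gives $C'\cdot D_\pm\le0$, and so $C'\cdot B<0$, which is impossible. Thus $D$ is nef on $Y$, contrary to Theorem~\ref{regular}. Hence $D+D_-$ is big. Finally, $\gamma_+(D)=\gamma_+(D+D_-)>0$ forces $\tau=\lambda$.
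\end{proof}

\section{Computing the numerical dimension}

Let $D$ be as in the Main Theorem. The classes of the fractional parts $\{mD\}$ are bounded. We take $A$ so ample that $\frac12A-\{mD\}$ is ample for all $m$; such divisors suffice to compute $\kappa_\sigma$. On the level of exponents, the next lemma is contained in \cite{JW22}.

\begin{lemma}\label{sections}
For integers $m\ge1$ we have $h^0(X,\lfloor mD\rfloor+A)\asymp\vol(mD+A)$.
\end{lemma}

\begin{proof}
The divisor $L=\lfloor mD\rfloor+A$ lies in $\Mov(X)$. Both $L-\frac12(mD+A)$ and $(mD+A)-L$ are pseudoeffective, so $\vol(L)\asymp\vol(mD+A)$. Let $L$ be nef on $Y$. Riemann--Roch and Kawamata--Viehweg vanishing give
$$
h^0(X,L)=h^0(Y,L)=\tfrac16\vol(L)+\tfrac1{12}\,c_2(Y)\cdot L.
$$
By Lemma~\ref{volume} and Proposition~\ref{walls}(b), we have $0\le c_2(Y)\cdot L\le c_2(X)\cdot L=O(m)$. By Proposition~\ref{growth}, $m=O(\vol(mD+A))$.
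\end{proof}

\begin{theorem}[Main Theorem, part (1)]\label{part1}
We have
$$
\kappa_\sigma(X,D)=\inf\{s\ge\nu(D)\mid\zeta_D(s)<\infty\}.
$$
\end{theorem}

\begin{proof}
Write $\kappa$ for the left-hand side and $\delta$ for the right-hand side. We use Lemma~\ref{sections} together with Proposition~\ref{growth} and its notation. They give $\kappa\ge\nu(D)$ and $\delta\le2$.

Let $\nu(D)\le s\le2$ with $\zeta_D(s)<\infty$. From $\min\{ua^2,u^2a\}\le u^sa^{3-s}$ we get $\vol(mD+A)=O(m^s)$. Hence $\kappa\le\delta$, and we are done if $\kappa=2$.

Otherwise, let $\kappa<s<2$. As the volume is monotone in $m$, the integral $\int_1^\infty\vol(mD+A)\,m^{-s-1}\,dm$ converges. Choose $c\ge1$ such that $D+cA$ is ample. Then $m_C=ca_C/d_C>1$ for every wall in \eqref{zeta}. For $m\ge m_C$, the minimum in Proposition~\ref{growth} equals $m\,d_Ca_C^2$. Therefore
$$
\infty>\sum w_C\,d_Ca_C^2\int_{m_C}^\infty m^{-s}\,dm=\frac{c^{1-s}}{s-1}\,\zeta_D(s).
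$$
So $\delta\le s$, and hence $\delta\le\kappa$.
\end{proof}

\begin{theorem}[$\Rightarrow$ Main Theorem, part (2)]\label{part2}
Suppose that $f^*D\equiv\tau D$ with $\tau>1$, and put $\lambda=\lambda_1(f)$ and $\mu=\lambda_2(f)$.
\begin{enumerate}[\upshape(a)]
\item If a positive power of $f$ is biregular on a minimal model $Y$, then $D$ is nef on $Y$ and $h^0(X,\lfloor mD\rfloor+A)\asymp m^{\nu(D)}$.
\item Otherwise, $D$ is nef on no minimal model, $\tau=\lambda$, and $h^0(X,\lfloor mD\rfloor+A)\asymp m^\kappa$, where $\kappa=3\log\mu/\log(\lambda\mu)$ satisfies $1<\kappa<2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{sections}, it suffices to estimate volumes. In (a), a positive power of $f^*$ preserves $c_2(Y)$. So $c_2(Y)\cdot D=0$, and $D$ is nef on $Y$ by Lemma~\ref{volume}. For $H$ ample on $Y$, we get $\vol(mD+A)\asymp((mD+H)^3)_Y\asymp m^{\nu(D)}$.

In (b), Theorem~\ref{regular} shows that $D$ is nef on no minimal model. Theorem~\ref{nonregular} shows that $\tau=\lambda$, that $1<\kappa<2$, and that $D+D_-$ is big. Hence $\vol(mD+A)\asymp\varphi(m+1)$, where $\varphi(m)=\vol(mD+D_-)$. We conclude with the scaling argument of \cite{L21}. For $m=(\lambda\mu)^k$ we have $(f^*)^{-k}(mD+D_-)=\mu^k(D+D_-)$, and so
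$$
\varphi(m)=\mu^{3k}\varphi(1)=m^\kappa\varphi(1).
$$
Since $\varphi$ is non-decreasing and $\varphi(1)>0$, it follows that $\varphi(m)\asymp m^\kappa$ for all $m\ge1$.
\end{proof}

\begin{corollary}\label{small}
\begin{enumerate}[\upshape(a)]
\item \textup{(\cite{HS21})} If $\rho(X)=2$ and $\Bir(X)$ is infinite, then $\kappa_\sigma=\frac32$ on both boundary rays of $\MovC(X)$.
\item If $\rho(X)\le5$, then in part \textup{(2)} of the Main Theorem, $\kappa_\sigma(X,D)$ is $1$, $\frac32$, $2$ or a transcendental number.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the boundary rays are eigenrays of some $f^*$ with eigenvalues $\lambda>1$ and $\lambda^{-1}$ by \cite{LP13}, and every minimal model has a finite automorphism group by \cite{Og14}. So Theorem~\ref{part2}(b) applies to $f$ and to $f^{-1}$, with $\mu=\lambda$.

For (b), suppose that the number $\kappa$ of Theorem~\ref{part2}(b) is algebraic. By the Gelfond--Schneider theorem, $\lambda^p=\mu^q$ for some positive integers $p,q$. After replacing $f$ by a power, we have $\QQ(\lambda^n)=\QQ(\lambda)$ and $\QQ(\mu^n)=\QQ(\mu)$ for all $n\ge1$. The eigenvalues $\lambda$ and $\mu^{-1}$ of $f^*$ are then algebraic units of the same degree $d\ge2$. If they are conjugate, then $\lambda$ and $\mu$ have the same positive Weil height, so $p=q$. If not, then $2d\le5$, so $d=2$, and their conjugates $\pm\lambda^{-1}$ and $\pm\mu$ are eigenvalues as well. In both cases $\lambda=\mu$, and $\kappa=\frac32$.
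\end{proof}

\begin{remark}
Let $\lambda_1(f)>1$. Eigendivisors with eigenvalue less than $1$ are covered by passing to $f^{-1}$. In the remaining case $f^*D\equiv D$, we have $\kappa_\sigma(X,D)=1$. To see this, we may assume $\mu\ge\lambda$. Put $g=f^*$ and $m_k=\|g^k\|$. The form $\gamma_-$ from the proof of Theorem~\ref{nonregular} vanishes on $m_kD+g^kA-\mu^{-k}A$. So \eqref{lipschitz} gives
$$
\vol(m_kD+A)=\vol(m_kD+g^kA)\le c\,m_k^2\mu^{-k}\le m_k^{1+o(1)}.
$$
The claim follows, because $m_{k+1}/m_k$ is bounded. Thus we know $\kappa_\sigma$ explicitly on every $f$-invariant ray of $\MovC(X)$.
\end{remark}

\section{Examples}\label{examples}

The first example shows that the biregular case has to be treated separately.

\begin{example}
Let $S$ be an Enriques surface with an automorphism $h$ of positive entropy. Let $\widetilde S$ be its K3 cover with covering involution $\iota$, and let $E$ be an elliptic curve. Then $X=(\widetilde S\times E)/\langle(\iota,-1)\rangle$ is a smooth Calabi-Yau threefold. A lift of $h$ induces an automorphism $f$ of $X$ with $\lambda_1(f)=\lambda_2(f)>1$. The expanded nef eigenclass of $h$ has square zero. Its pullback $D$ to $X$ therefore has $\kappa_\sigma(X,D)=1$, whereas the formula in alternative (b) would give $\frac32$.
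\end{example}

In the second example, the formula applies with $\lambda_1\ne\lambda_2$.

\begin{example}
Let $X\subset\PP^2\times\PP^2\times\PP^2$ be a general complete intersection of type $(2,1,0)$, $(0,2,1)$, $(1,0,2)$, with hyperplane classes $H_1,H_2,H_3$. The Koszul complex shows that $X$ is a Calabi-Yau threefold with $\chi(X,H_i)=3$, so that $c_2(X)\cdot H_i=36$. The matrix $(H_i^2\cdot H_j)$ is circulant with first row $(0,2,4)$. Hence the $H_i$ span a three-dimensional subspace $U\subseteq V$.

Forgetting the first factor maps $X$ onto a divisor of type $(2,1)$ in $\PP^2\times\PP^2$. Each fiber is the intersection of a line and a conic. The conic contains the line only along the zero locus of a general section of a globally generated bundle of rank $3$, which is finite. So this map has degree $2$ and contracts no divisor. Its covering involution $\iota_1$ fixes $H_2$ and $H_3$. The image of a member of $|H_1|$ is defined by a resultant, which is linear in the coefficients of the conic and quadratic in those of the line. This gives
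$$
\iota_1^*H_1=-H_1+H_2+4H_3.
$$

Define $\iota_2,\iota_3$ cyclically, and let $f^*=\iota_1^*\iota_2^*\iota_3^*$. On $U$ we have $f^*=(\iota_1^*c)^3$, where $c$ is the linear map $H_1\mapsto H_2\mapsto H_3\mapsto H_1$. The characteristic polynomial of $\iota_1^*c$ is $t^3-4t^2-t+1$, with roots
$$
\alpha_1\approx4.182,\qquad\alpha_2\approx-0.588,\qquad\alpha_3\approx0.406.
$$
Since $U$ contains an ample class, $\lambda_1(f)=\alpha_1^3$ and $\lambda_2(f)=\alpha_3^{-3}$.

If a positive power of $f$ were biregular on a minimal model $Y$, then $c_2(Y)$ would vanish on $U$. By Lemma~\ref{volume}, the class $H_1+H_2+H_3$ would be nef on $Y$, so that $Y=X$. This contradicts $c_2(X)\cdot H_i=36$. So alternative (b) holds, and
$$
\kappa_\sigma(X,D_+)=\frac{3\log(1/\alpha_3)}{\log(\alpha_1/\alpha_3)}\approx1.159,\qquad\kappa_\sigma(X,D_-)=3-\kappa_\sigma(X,D_+)\approx1.841.
$$
\end{example}

\begin{thebibliography}{BCHM10}

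\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BDPP13]{BDPP13}
S.~Boucksom, J.-P. Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[Bir67]{Bir67}
G.~Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly \textbf{74} (1967), 274--276.

\bibitem[FLT23]{FLT23}
S.~Filip, J.~Lesieutre and V.~Tosatti, \emph{The volume of a divisor and cusp excursions of geodesics in hyperbolic manifolds}, arXiv:2312.01012.

\bibitem[HS21]{HS21}
M.~Hoff and I.~Stenger, \emph{On the numerical dimension of Calabi-Yau 3-folds of Picard number 2}, arXiv:2111.13521.

\bibitem[JW22]{JW22}
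C.~Jiang and L.~Wang, \emph{On numerical dimensions of Calabi--Yau varieties}, arXiv:2208.00654.

\bibitem[Kaw97]{Kaw97}
Y.~Kawamata, \emph{On the cone of divisors of Calabi-Yau fiber spaces}, Int. J. Math. \textbf{8} (1997), 665--687.

\bibitem[Kol89]{Kol89}
J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem[Kuz22]{Kuz22}
A.~Kuznetsova, \emph{Regularizations of positive entropy pseudo-automorphisms}, arXiv:2201.11689.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Les15]{L18}
J.~Lesieutre, \emph{Some constraints on positive entropy automorphisms of smooth threefolds}, arXiv:1503.07834.

\bibitem[Les22]{L21}
J.~Lesieutre, \emph{Notions of numerical Iitaka dimension do not coincide}, J. Algebraic Geom. \textbf{31} (2022), 113--126.

\bibitem[LP13]{LP13}
V.~Lazi\'c and T.~Peternell, \emph{On the cone conjecture for Calabi-Yau manifolds with Picard number two}, Math. Res. Lett. \textbf{20} (2013), 1103--1113.

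\bibitem[LR01]{LR01}
A.-M. Li and Y.~Ruan, \emph{Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds}, Invent. Math. \textbf{145} (2001), 151--218.

\bibitem[Miy87]{Miy87}
Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 449--476.

\bibitem[Nak04]{Nak04}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Mathematical Society of Japan, 2004.

\bibitem[NW21]{NW21}
N.~Nabijou and M.~Wemyss, \emph{GV and GW invariants via the enhanced movable cone}, arXiv:2109.13289.

\bibitem[Ogu14]{Og14}
K.~Oguiso, \emph{Automorphism groups of Calabi-Yau manifolds of Picard number 2}, J. Algebraic Geom. \textbf{23} (2014), 775--795.

\bibitem[Sho96]{Sho96}
V.~V. Shokurov, \emph{3-fold log models}, J. Math. Sci. \textbf{81} (1996), 2667--2699.

\bibitem[Wil97]{Wil97}
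P.~M.~H. Wilson, \emph{Flops, Type III contractions and Gromov-Witten invariants on Calabi-Yau threefolds}, arXiv:alg-geom/9707008.

\bibitem[Xu26]{Xu26}
K.~Xu, \emph{Picard ranks and Hodge numbers of Calabi-Yau varieties}, arXiv:2611.30618.

\bibitem[Y\'a21]{Y21}
J.~I. Y\'a\~nez, \emph{Birational automorphism groups and the movable cone theorem for Calabi-Yau complete intersections of products of projective spaces}, arXiv:2103.11638.

\end{thebibliography}

\end{document}
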